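\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\Z^+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\OAP}{\mathcal{OAP}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hom}{Hom}

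\numberwithin{equation}{section}

\begin{document}

\title{The Szeg\H{o}--Widom limit theorem for operators with almost periodic diagonals and index zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-8ex}
\begin{abstract}
Let $A$ be an operator on $l^2(\Z)$ with almost periodic diagonals which satisfies a Krein-type condition, and suppose that its compression to $l^2(\Zp)$ is Fredholm of index zero. We determine the asymptotics of the determinants of its finite sections. In contrast to the limit theorem of Ehrhardt and Zhou, $A$ need not be a product of exponentials, and nothing is assumed about the frequencies or the Fourier coefficients of the diagonals. The boundary factors are in general values of theta functions, and we characterize when the asymptotics take the previously known form. For the almost Mathieu operator at an energy $E$ off the spectrum, this happens if and only if $\sum_k (q_{k+1}/q_k)(|\lambda|e^{-L(E)})^{q_k}<\infty$, where $\lambda$ is the coupling, $L$ is the Lyapunov exponent, and the $q_k$ are the continued fraction denominators of the frequency.
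\end{abstract}

\section{Introduction}
\label{sec:1}

{\bf Determinants of finite sections.}\
For a bounded operator $A=(a_{j,k})$ on $l^2(\Z)$ and integers $m<n$, put $A_{m,n}=(a_{j,k})_{j,k=m}^{n-1}$. Let $P$ be the projection onto $l^2(\Zp)$, $\Zp=\{0,1,\dots\}$, let $Q=I-P$, and regard $T(A)=PAP$ as an operator on $l^2(\Zp)$. Widom's extension \cite{Wi} of the strong Szeg\H{o} theorem \cite{Sz} concerns block Laurent operators $A$ whose $N\times N$ blocks $a_k$ satisfy $\sum|k|\,\|a_k\|^2<\infty$. If $T(A)$ is Fredholm of index zero, it gives
\[
\lim_{n\to\infty}\frac{\det A_{0,nN}}{G^n}=\det T(A)T(A^{-1})
\]
with a constant $G\ne0$.

Our aim is a theorem with hypotheses of the same kind for the class $\OAP$ of bounded operators whose diagonals $D_k(A)=(a_{j,j-k})_{j\in\Z}$ lie in the algebra $AP(\Z)$ of almost periodic sequences. Throughout, $M(a)$ is the mean of $a\in AP(\Z)$, $\delta_j$ is the $j$-th unit vector, and
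\[
\ee(x)=e^{2\pi ix},\qquad e_\zeta(n)=\ee(n\zeta),\qquad U_n\delta_j=\delta_{j+n},\qquad \cU^nA=U_{-n}AU_n .
\]

\medskip
{\bf Earlier results.}\
The first Szeg\H{o} theorem for such operators is due to Roch and Silbermann \cite{RS}. A strong limit theorem along special sequences of sections was proved by Ehrhardt, Roch and Silbermann \cite{ERS}. Related trace asymptotics for selfadjoint ergodic operators were found by Kirsch and Pastur \cite{KP}. The most general result on determinants that we know of is due to Ehrhardt and Zhou \cite{EZ}.

To state it, let $\Xi$ be a subgroup of $\R/\Z$, and let $\|\zeta\|$ denote the distance of $\zeta$ from $\Z$. A weight $\beta:\Xi\to[1,\infty)$ is \emph{admissible} if it is submultiplicative, and \emph{compatible} if $\inf_{\zeta\ne0}\beta(\zeta)\|\zeta\|>0$. It satisfies the \emph{GRS-condition} if $\beta(k\zeta)^{1/k}\to1$ as $k\to\infty$ for every $\zeta$. Given $\alpha_1,\alpha_2\ge0$, let $\alpha(k)=(1+k)^{\alpha_1}$ and $\alpha(-k)=(1+k)^{\alpha_2}$ for $k\ge0$. For admissible $\beta$, the operators
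\begin{equation}\label{R}
A=\sum_{k\in\Z}\sum_{\zeta\in\Xi}c_{k,\zeta}\,(e_\zeta I)U_k,
\qquad \|A\|_\cR=\sum_{k,\zeta}\alpha(k)\beta(\zeta)|c_{k,\zeta}|<\infty,
\end{equation}
form a Banach algebra $\cR$. Assume that $\alpha_1+\alpha_2=1$, that $\beta$ is compatible, and that $A=e^{A_1}\cdots e^{A_r}$ with $A_j\in\cR$. Then, by \cite[Thm.~6.4]{EZ},
\begin{equation}\label{SW}
\det A_{m,n}=G^{n-m}\big(\psi_1(m)\psi_2(n)+o(1)\big),\qquad n-m\to\infty,
\end{equation}
with $G\neq0$ and $\psi_1,\psi_2\in AP(\Z)$. Here and below, such error terms are uniform in the position of the section. We say that $A$ \emph{has Szeg\H{o}--Widom asymptotics} if \eqref{SW} holds with some $G\ne0$ and some $\psi_1,\psi_2\in AP(\Z)$, neither of which vanishes identically.

\medskip
{\bf The limit theorems.}\
We work in a Krein-type algebra $\cK\subseteq\OAP$, which depends on an exponent $p$. For suitable $p$ it contains $\cR$ when $\alpha_1+\alpha_2=1$. For $p=2$ it contains every $A\in\OAP$ with
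\begin{equation}\label{HS}
\sum_{k\in\Z}|k|\,\|D_k(A)\|_\infty^2<\infty .
\end{equation}
Our main result, the \emph{general version of the limit theorem} (Theorem \ref{general}), says that if $A\in\cK$ and $T(A)$ is Fredholm of index zero, then
\begin{equation}\label{main}
\det A_{m,n}=\Big(\prod_{k=m}^{n-1}g(k)\Big)\big(\phi_1(m)\phi_2(n)+o(1)\big),\qquad n-m\to\infty .
\end{equation}
The sequence $g$ is almost periodic and bounded away from zero. The factors $\phi_1,\phi_2$ are \emph{theta sequences}, that is, combinations with almost periodic coefficients of the values of theta functions along an arithmetic progression. Moreover,
\begin{equation}\label{zeros}
\begin{aligned}
\phi_1(m)\ne0&\iff T(\cU^mA)\text{ is invertible},\\
\phi_2(n)\ne0&\iff T(\cU^nA^{-1})\text{ is invertible}.
\end{aligned}
\end{equation}
We call $A$ \emph{nondegenerate} if these operators are invertible for some $m$ and some $n$. For such $A$ we obtain a necessary and sufficient condition for Szeg\H{o}--Widom asymptotics (Theorem \ref{criterion}). The theorem of Ehrhardt and Zhou is a special case of Corollary \ref{exp}.

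In the algebra $\cR$, with a compatible weight satisfying the GRS-condition, the product in \eqref{main} can be evaluated. The \emph{diophantine version of the limit theorem} (Theorem \ref{dioph}) gives, for every $A\in\cR$ with $T(A)$ Fredholm of index zero,
\begin{equation}\label{main2}
\det A_{m,n}=G^{n-m}\,\ee\big(\eta(n^2-m^2)\big)\big(\phi_1(m)\phi_2(n)+o(1)\big),\qquad n-m\to\infty,
\end{equation}
with some $\eta\in\R$. For this we prove the inverse closedness of $\cR$, which is Conjecture 7.12 of \cite{EZ}.

\medskip
{\bf The almost Mathieu operators.}\
For irrational $\xi$ and real $\lambda\ne0$ and $\theta$, let
\begin{equation}\label{AMO}
(H_\theta u)_n=u_{n+1}+u_{n-1}+2\lambda\cos2\pi(\theta+n\xi)\,u_n .
\end{equation}
In \cite{EZ}, formula \eqref{SW} is obtained for $H_\theta-E$ when $\xi$ is not a Liouville number and $|E|$ is large. Theorem \ref{mathieu} decides the question for all irrational $\xi$ and all $E$ off the spectrum. Szeg\H{o}--Widom asymptotics hold if and only if
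\begin{equation}\label{series}
\sum_k\frac{q_{k+1}}{q_k}\big(|\lambda|e^{-L(E)}\big)^{q_k}<\infty ,
\end{equation}
where $L(E)$ is the Lyapunov exponent and $p_k/q_k$ are the convergents of $\xi$. For diophantine $\xi$, the positive statement is closely related to the well-known reducibility of uniformly hyperbolic cocycles (see, e.g., \cite{AJ}). What is new is the exact condition, and in particular its necessity. A similar competition between $L(E)$ and the growth of the $q_k$ governs the spectral type of $H_\theta$ \cite{AYZ}.

\medskip
{\bf On the assumptions and the form of the asymptotics.}\
Neither of the new features of \eqref{main2} can be dropped. The quadratic phase already occurs for $A=e_\zeta I$. In Example \ref{ex.theta} we construct a band operator in $\cR$ for which \eqref{main} is impossible with nonzero almost periodic $\phi_1,\phi_2$, whatever the almost periodic sequence $g$.

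As in Widom's theorem, nonzero indices are not treated, and for degenerate $A$ the formulas give only an upper bound. Example \ref{ex.deg} shows that degeneracy occurs with a single irrational frequency. This answers a question raised in \cite[Sect.~7.2]{EZ}.

\medskip
{\bf Method of proof.}\
In \cite{ERS,EZ} the operator $T(A)$ is compared with its invertible trace class perturbation $e^{T(A_1)}\cdots e^{T(A_r)}$. For general $A$, such perturbations can be chosen continuously only locally on the hull of $A$. We show by a block elimination, in the spirit of the proof of Szeg\H{o}'s theorem through Jacobi's identity \cite{BW}, that local choices suffice. They are glued by means of the determinant line bundle of a Fredholm family, a construction due to Quillen \cite{Qu} (see also Segal and Wilson \cite{SeW}). The sections of this bundle are the theta functions in \eqref{main}. For the almost Mathieu operator, we use Aubry duality to compute the Fourier coefficients of $\log g$ at the resonant frequencies.

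\medskip
{\bf Outline of the paper.}\
Section \ref{sec:2} collects the facts about sequences. The algebra $\cK$ is studied in Section \ref{sec:3}, and $g,\phi_1,\phi_2$ are constructed in Section \ref{sec:4}. Sections \ref{sec:5} and \ref{sec:6} contain the limit theorems. Section \ref{sec:7} treats the almost Mathieu operator and the two examples.

\section{Almost periodic sequences and theta sequences}
\label{sec:2}

For a subgroup $\Xi$ of $\R/\Z$, let $\Omega$ be the compact group $\Hom(\Xi,\T)$, and put $\tau_n(\zeta)=\ee(n\zeta)$ and $S\tau=\tau_1\tau$. Every tail $\{\tau_n:n\ge n_0\}$ is dense in $\Omega$. The map $f\mapsto(f(\tau_n))_{n\in\Z}$ identifies $C(\Omega)$ with the almost periodic sequences whose Fourier spectrum lies in $\Xi$. A finitely generated $\Xi$ has the form
\begin{equation}\label{fg}
\Xi=\gr\{\xi_1,\dots,\xi_d,1/N\},\qquad 1,\xi_1,\dots,\xi_d\text{ linearly independent over }\Q,
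\end{equation}
where $\gr$ denotes the generated subgroup. In this case $\Omega=\T^d\times\T_N$, with $\T_N$ the group of $N$-th roots of unity.

A sequence in $AP(\Z)$ is called \emph{invertible} if it is bounded away from zero. Finitely many almost periodic sequences have a relatively dense set of common $\varepsilon$-almost periods. In particular, $\liminf|u(n)|=\inf|u|$ and $\limsup|u(n)|=\sup|u|$ as $n\to+\infty$, for $u\in AP(\Z)$. By the Gottschalk--Hedlund theorem \cite[Thm.~14.11]{GH}, $f\in C(\Omega)$ has bounded sums $\sum_{k=0}^{n-1}f(\tau_k)$, $n\ge1$, if and only if $f=u\circ S-u$ with $u\in C(\Omega)$. In this case $f$ and the corresponding sequence are called \emph{coboundaries}.

\medskip
{\bf Theta sequences.}\
Let $d\ge0$, let $\xi\in\R^d$ be such that $1,\xi_1,\dots,\xi_d$ are linearly independent over $\Q$, and let $C$ be a strictly upper triangular $d\times d$ integer matrix. A \emph{theta function of type $C$} is a continuous function $F:\R^d\to\C$ with
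\begin{equation}\label{theta}
F(x+k)=\ee(k\cdot Cx)F(x),\qquad k\in\Z^d .
\end{equation}
We write $\cT(\xi,C)$ for the space of all finite sums
\[
\phi(n)=\sum_l b_l(n)F_l(n\xi),\qquad b_l\in AP(\Z),\quad F_l\text{ of type }C,
\]
and call its elements \emph{theta sequences}. They are two-step nilsequences in the sense of \cite{BHK}, but we do not need this. Types add under multiplication and change sign under conjugation, and $\cT(\xi,0)=AP(\Z)$. Hence $|\phi|$ is almost periodic. If $F$ has type $C$, then so does $\ee(-jx\cdot C\xi)F(x+j\xi)$ for $j\in\Z$. Thus $\cT(\xi,C)$ is shift-invariant.

\begin{lem}\label{nozero}
If $\cT(\xi,C)$ contains a sequence $\phi$ which is bounded away from zero, then $C=0$.
\end{lem}
\begin{proof}
By approximation we may assume that the $b_l$ are trigonometric polynomials. Extend $\xi$ to $\xi'\in\R^{d'}$ so that $1,\xi'_1,\dots,\xi'_{d'}$ is a basis of the rational span of $1$, the $\xi_j$, and the frequencies of the $b_l$. If $N$ is a common denominator of the coordinates of these frequencies, then $\phi(Nn)=\Phi(n\xi')$ with a theta function $\Phi$ of type $C'=N^2C\oplus0$. Since $|\Phi|$ is periodic, Kronecker's theorem shows that $\Phi$ has no zeros. So $\Phi=\ee(f)$ with a continuous $f:\R^{d'}\to\C$, and $f(y+k)-f(y)-k\cdot C'y$ is an integer independent of $y$. Therefore
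\[
k\cdot C'l=f(k+l)-f(k)-f(l)+f(0),\qquad k,l\in\Z^{d'} .
\]
Thus $C'$ is symmetric and strictly upper triangular, hence zero.
\end{proof}

Suppose now that $\xi_1,\dots,\xi_d$ represent elements of $\Xi$, and put
\[
\tO=\{(x,\tau)\in\R^d\times\Omega:\ \tau(\xi_j)=\ee(x_j)\text{ for all }j\}.
\]
This is a $\Z^d$-covering of $\Omega$. We set $S(x,\tau)=(x+\xi,S\tau)$ and $z_n=(n\xi,\tau_n)$. A continuous function $v$ on $\tO$ \emph{has type $C$} if it satisfies \eqref{theta} in the variable $x$. Such functions are the sections of a line bundle $\cE_C$ over $\Omega$, which is pulled back from $\T^d$. By compactness of $\T^d$, there are finitely many theta functions $F_l$ of type $C$ with $\sum|F_l|^2=1$. Writing $v=\sum(v\overline{F_l})F_l$, we see that $(v(z_n))_{n\in\Z}\in\cT(\xi,C)$.

\begin{prop}\label{bundle}
Let $\cE$ be a line subbundle of $\Omega\times\C^r$ with $S^*\cE\cong\cE$, and let $\Pi(\tau)$ be the orthogonal projection onto the fiber $\cE_\tau$.
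\begin{itemize}
\item[(a)] There are $\xi$, $C$, and a function $v:\tO\to\C^r\setminus\{0\}$ of type $C$ with $v(x,\tau)\in\cE_\tau$.
\item[(b)] If $\Xi$ is given by \eqref{fg} and $\Pi$ is real analytic, then one can take the $\xi$ of \eqref{fg} and a real analytic $v$.
\end{itemize}
\end{prop}
\begin{proof}
(a): Approximate $\Pi$ within $1/4$ by a Hermitian matrix of trigonometric polynomials on $\Omega$. Its spectral projection for $(1/2,\infty)$ is within $1/2$ of $\Pi$, so it defines an isomorphic bundle. Hence $\cE$ is isomorphic to the pull-back of a bundle over $\Hom(\Xi_0,\T)=\T^d\times\T_N$, for a subgroup $\Xi_0\subseteq\Xi$ of the form \eqref{fg}.

A line bundle over $\T^d$ is determined by its Chern numbers on the coordinate $2$-tori. For the bundle defined by \eqref{theta} these are the entries $C_{ij}$, $i<j$, up to a common sign. So we can choose $C$ such that $\cE\otimes\cE_C$ is trivial over $\Omega_0=\{\tau:\tau(1/N)=1\}$. The map $v\mapsto\ee(-x\cdot C\xi)\,v\circ S$ shows that $S^*\cE_C\cong\cE_C$. Consequently $\cE\otimes\cE_C$ is trivial over each of the open sets $S^j\Omega_0$, $0\le j<N$, which partition $\Omega$. A section without zeros is the required function $v$.

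(b): Take $\Xi_0=\Xi$, so that $\tO=\R^d\times\T_N$, and put
\begin{equation}\label{smooth}
v_\varepsilon(x,t)=\varepsilon^{-d}\int_{\R^d}e^{-\pi|y-x|^2/\varepsilon^2}\,\ee\big(-x\cdot C(y-x)\big)\,v(y,t)\,dy .
\end{equation}
This function is real analytic and has type $C$. As $\varepsilon\to0$, it tends to $v$ uniformly on $[0,1]^d\times\T_N$, hence on $\tO$. For small $\varepsilon$ we may replace $v$ by $\Pi v_\varepsilon$.
\end{proof}

\medskip
{\bf Products of almost periodic sequences.}\
The next result will allow us to compare two asymptotic formulas.

\begin{prop}\label{unique}
Let $g,g'\in AP(\Z)$ be invertible. Let $\phi_1\in\cT(\xi,C)$, $\phi_2\in\cT(\xi,-C)$ and $\psi_1,\psi_2\in AP(\Z)$ be nonzero sequences such that
\[
\Big(\prod_{k=m}^{n-1}g(k)\Big)\big(\phi_1(m)\phi_2(n)+o(1)\big)
=\Big(\prod_{k=m}^{n-1}g'(k)\Big)\big(\psi_1(m)\psi_2(n)+o(1)\big)
\]
as $n-m\to\infty$. Then $C=0$, and $g(n)/g'(n)=u(n+1)/u(n)$ with an invertible $u\in AP(\Z)$.
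\end{prop}
\begin{proof}
Define $W$ by $W(0)=1$ and $W(n+1)/W(n)=g(n)/g'(n)$. Fix $m$ with $\phi_1(m)\ne0$. There is a relatively dense subset of $\Zp$ on which $|\phi_2|$ is bounded below, and by hypothesis $W$ is bounded on it. Hence $W$ is bounded on $\Zp$. Exchanging the roles of the two sides, we see that $1/W$ is bounded on $\Zp$ too. It follows that
\[
W(n)\phi_2(n)=c\,\psi_2(n)+o(1),\qquad n\to+\infty ,
\]
and $c\ne0$ because $\phi_2$ does not tend to zero. Choose $J$ such that $\sigma(n)=\sum_{j=0}^J|c\,\psi_2(n+j)|^2$ is invertible, and put
\[
\phi(n)=\frac1{\sigma(n)}\sum_{j=0}^J\frac{W(n+j)}{W(n)}\,\phi_2(n+j)\,\overline{c\,\psi_2(n+j)} .
\]
Then $\phi\in\cT(\xi,-C)$ and $W(n)\phi(n)\to1$. So the almost periodic sequence $|\phi|$ is bounded away from zero. By Lemma \ref{nozero}, $C=0$ and $u=1/\phi\in AP(\Z)$. The sequence $u(n+1)/u(n)-g(n)/g'(n)$ is almost periodic and tends to zero, so it vanishes.
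\end{proof}

\begin{lem}\label{logs}
Let $a\in AP(\Z)$ and $e^{a(n)}=Gu(n+1)/u(n)$ with a constant $G$ and an invertible $u\in AP(\Z)$. Then $a-M(a)$ is a coboundary.
\end{lem}
\begin{proof}
Subtracting a constant from $a$, we may assume $G=1$. For $t\ge1$ let $s_t(n)=\sum_{k=n}^{n+t-1}a(k)$. Then $e^{s_t(n)}=u(n+t)/u(n)$ and $s_t(n+1)-s_t(n)=a(n+t)-a(n)$. For a relatively dense set of $t$ we therefore have, for all $n$,
\[
\operatorname{dist}(s_t(n),2\pi i\Z)<1,\qquad |s_t(n+1)-s_t(n)|<1 .
\]
For these $t$ the sequence $s_t$ stays in one disc of radius $1$. Its mean is $tM(a)$, so $|s_t(0)-tM(a)|\le2$. Since $a$ is bounded, $s_t(0)-tM(a)$ is bounded over all $t\ge1$.
\end{proof}

\begin{lem}\label{analytic}
Suppose that the group \eqref{fg} carries an admissible and compatible weight $\beta$ with the GRS-condition. Let $g(n)=\ee(\eta_0n)\gamma_0(\tau_n)$, where $\eta_0\in\R$ and $\gamma_0:\Omega\to\C\setminus\{0\}$ is real analytic. Then there are $G\ne0$, $\eta\in\R$, and an invertible $u\in AP(\Z)$ such that
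\[
\prod_{k=m}^{n-1}g(k)=G^{n-m}\,\ee\big(\eta(n^2-m^2)\big)\frac{u(n)}{u(m)} .
\]
\end{lem}
\begin{proof}
Let $W(0)=1$ and $W(n+1)=g(n)W(n)$. Then $W(lN+N)/W(lN)=\ee(\eta_0N^2l)F(lN\xi)$, where $F$ is real analytic, $\Z^d$-periodic, and has no zeros. Write $F(x)=\ee(w\cdot x)e^{f(x)}$ with $w\in\Z^d$ and a periodic real analytic $f$. The Fourier coefficients of $f$ decay exponentially, whereas
\[
|\ee(Nk\cdot\xi)-1|^{-1}\le c\prod_{j=1}^d\beta(Nk_j\xi_j)=e^{o(|k|)},\qquad k\in\Z^d\setminus\{0\}.
\]
Hence $f(x)=\hat f(0)+h(x+N\xi)-h(x)$ with a continuous periodic $h$. This gives
\[
W(lN)=G_0^l\,\ee(\eta_1l^2)\,e^{h(lN\xi)-h(0)},\qquad l\in\Z,
\]
with $G_0\ne0$ and $\eta_1\in\R$. Choose $G$ with $G^N=G_0$, and let $\eta=\eta_1/N^2$. Then $u(n)=W(n)G^{-n}\ee(-\eta n^2)$ is almost periodic and invertible on each residue class modulo $N$, hence on $\Z$.
\end{proof}

\section{A Krein algebra of operators on $l^2(\Z)$}
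\label{sec:3}

Let $\cC_p$ denote the Schatten class with norm $\|\cdot\|_p$, where $\cC_\infty$ is the class of compact operators. We use standard facts on these classes and on operator determinants \cite{Si}. Fix $p,p'\in[1,\infty]$ with $1/p+1/p'=1$. Let $\cK$ be the set of all $A\in\OAP$ for which
\[
\{P(\cU^nA)Q:n\in\Z\}\qquad\text{and}\qquad\{Q(\cU^nA)P:n\in\Z\}
\]
are relatively compact subsets of $\cC_p$ and $\cC_{p'}$, respectively. This is a Banach space with the norm
\[
\|A\|_\cK=\|A\|+\sup_n\|P(\cU^nA)Q\|_p+\sup_n\|Q(\cU^nA)P\|_{p'} .
\]

\begin{example}\label{classes}
Every band operator in $\OAP$ belongs to $\cK$, since the two sets are bounded and finite-dimensional. For $k>0$ we have
\[
\|P(aI)U_kQ\|_p\le k^{1/p}\|a\|_\infty,\qquad \|Q(aI)U_{-k}P\|_{p'}\le k^{1/p'}\|a\|_\infty .
\]
So if $\alpha_1=1/p$, $\alpha_2=1/p'$, and $A\in\OAP$ satisfies $\sum\alpha(k)\|D_k(A)\|_\infty<\infty$, then the two sets are uniformly approximated by those of the band truncations of $A$. Hence $A\in\cK$, and in particular $\cR\subseteq\cK$. For $p=2$ the same approximation works under condition \eqref{HS}, because distinct diagonals are orthogonal in $\cC_2$.
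\end{example}

From now on $\Xi$ is any group containing the Fourier spectra of the diagonals of the operators under consideration. Each matrix entry of $\cU^nA$ then extends from $\{\tau_n\}$ to a continuous function on $\Omega$. This defines a weakly continuous family $(A_\tau)_{\tau\in\Omega}$ with
\[
A_{\tau_n}=\cU^nA,\qquad A_{S\tau}=\cU^1A_\tau,\qquad\|A_\tau\|\le\|A\| .
\]
We call a locally bounded family of operators \emph{$*$-continuous} if it and its adjoint are strongly continuous. The product of such a family with a $\cC_p$-continuous family, in either order, is $\cC_p$-continuous.

\begin{prop}\label{krein}
\leavevmode
\begin{itemize}
\item[(a)] For $A\in\cK$, the family $A_\tau$ is $*$-continuous, $PA_\tau Q$ is $\cC_p$-continuous, and $QA_\tau P$ is $\cC_{p'}$-continuous.
\item[(b)] $\cK$ is a unital Banach algebra, and $(AB)_\tau=A_\tau B_\tau$.
\item[(c)] If $A\in\cK$ is invertible on $l^2(\Z)$, then $A^{-1}\in\cK$ and $(A^{-1})_\tau=A_\tau^{-1}$.
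\item[(d)] If $A\in\cK$ and $T(A)$ is Fredholm, then $A$ is invertible.
\end{itemize}
\end{prop}
\begin{proof}
(a): On a compact subset of $\cC_p$, the weak operator topology and the norm topology agree. This proves the statements about the two corners. The identities
\[
A_\tau\delta_0=QA_\tau P\delta_0+(A_\tau)_{0,0}\,\delta_0+U_1PA_{S\tau}Q\delta_{-1},\qquad A_\tau\delta_j=U_jA_{S^j\tau}\delta_0
\]
now give strong continuity. The adjoint is treated in the same way.

(b): The family $A_\tau B_\tau$ is $*$-continuous and equals $\cU^n(AB)$ at $\tau_n$, so $AB\in\OAP$. The rest follows from
\[
PA_\tau B_\tau Q=(PA_\tau P)(PB_\tau Q)+(PA_\tau Q)(QB_\tau Q)
\]
and the analogous identity for the other corner.

(c): By (a), the lower bounds for $A$ and $A^*$ pass to all $A_\tau$ and $A_\tau^*$. Hence $A_\tau^{-1}$ exists, is uniformly bounded, and is $*$-continuous. With respect to $I=P+Q$, write
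\[
A_\tau=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad A_\tau^{-1}=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}.
\]
From $ab'+bd'=0$ and $a'a+b'c=I$ we get $(I-b'c)b'=-a'bd'$. The family $b'c$ is compact and norm continuous. Near any given point we can thus choose a constant finite rank operator $F$ with $\|b'c-F\|<1$. There
\[
b'=(I-b'c+F)^{-1}(Fb'-a'bd'),
\]
which is $\cC_p$-continuous. By symmetry, $c'$ is $\cC_{p'}$-continuous.

(d): There are $c>0$ and a compact $K$ with $\|y\|\le c\|T(A)y\|+\|Ky\|$ on $l^2(\Zp)$. Taking $y=U_nx$ with finitely supported $x$, we get $\|x\|\le c\|A_{\tau_n}x\|+o(1)$ as $n\to+\infty$. By (a) and the density of the tails, $\|x\|\le c\|Ax\|$. The same argument applies to $A^*$.
\end{proof}

For families on an open subset of $\Omega$, we write $X\equiv Y$ if $X-Y$ is a continuous $\cC_1$-valued function. This relation is preserved under multiplication by $*$-continuous families. If $Y$ is an $h\times h$ matrix and $X$ acts on $l^2(\Zp)$, then $Y\oplus X$ denotes the block diagonal operator on $l^2(\Zp)=\C^h\oplus l^2(\Zp)$. For $A,B\in\cK$ we have
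\begin{equation}\label{equiv}
T(A_\tau)T(B_\tau)\equiv T(A_\tau B_\tau),\qquad e^{T(A_\tau)}\equiv T(e^{A_\tau}),\qquad T(A_\tau)\equiv1\oplus T(A_{S\tau}).
\end{equation}
In the first relation the difference is $(PA_\tau Q)(QB_\tau P)$. By induction, $\|T(A_\tau^k)-T(A_\tau)^k\|_1\le k\|A\|_\cK^k$, and summing the exponential series gives the second. In the third, the two sides differ only in the first row and column.

\section{The determinant line bundle}
\label{sec:4}

In this section $A\in\cK$, the operator $T(A)$ is Fredholm of index zero, and $B=A^{-1}$. A \emph{lifting} of $A$ is a family $X$ on $\Omega$ with $X(\tau)\equiv T(A_\tau)$. An \emph{atlas} is a finite set of liftings $X_1,\dots,X_r$ such that the sets $V_i=\{\tau:X_i(\tau)\text{ is invertible}\}$ cover $\Omega$.

\begin{lem}\label{atlas}
The set on which a lifting $X$ is invertible is open, and $X(\tau)^{-1}\equiv T(B_\tau)$ on it. There is an atlas of the form $X_i(\tau)=T(A_\tau)+K_i$ with constant finite rank operators $K_i$.
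\end{lem}
\begin{proof}
Let $X(\sigma)$ be invertible. By \eqref{equiv}, $K=X(\sigma)^{-1}-T(B_\sigma)$ is trace class. Put $Y(\tau)=T(B_\tau)+K$. Then $XY\equiv I\equiv YX$, with equality at $\sigma$. Near $\sigma$, therefore, $X$ is invertible and $X^{-1}=Y(XY)^{-1}\equiv T(B_\tau)$.

The index of $T(A_\tau)$ equals $\trace\big(T(A_\tau)T(B_\tau)-T(B_\tau)T(A_\tau)\big)$. By \eqref{equiv} it is continuous and $S$-invariant, so it vanishes identically. Thus each $T(A_\sigma)$ has an invertible finite rank perturbation, and compactness of $\Omega$ finishes the proof.
\end{proof}

Fix any atlas. By \eqref{equiv} and Lemma \ref{atlas}, the functions
\begin{align*}
t_{ji}(\tau)&=\det\big(X_j(\tau)X_i(\tau)^{-1}\big), &&\tau\in V_i,\\
g_{ij}(\tau)&=\det\big(X_i(\tau)(1\oplus X_j(S\tau))^{-1}\big), &&\tau\in V_i\cap S^{-1}V_j,
\end{align*}
are well defined and continuous, and $g_{ij}\ne0$. Wherever the terms are defined,
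\begin{equation}\label{cocycle}
t_{ii}=1,\qquad t_{ji}=t_{jl}\,t_{li},\qquad g_{ij}(\tau)=t_{ik}(\tau)\,g_{kl}(\tau)\,t_{lj}(S\tau).
\end{equation}
Hence the line $\cE_\tau\subseteq\C^r$ spanned by $t_i(\tau)=(t_{1i}(\tau),\dots,t_{ri}(\tau))$, $\tau\in V_i$, does not depend on $i$. Moreover, $t_i(\tau)\mapsto g_{ij}(\tau)^{-1}t_j(S\tau)$ is a well-defined isomorphism of $\cE$ onto $S^*\cE$.

Proposition \ref{bundle} now provides $\xi$, $C$, and a function $v=(v_1,\dots,v_r)$ of type $C$ on $\tO$ such that $v_i\ne0$ and $v_j=t_{ji}v_i$ over $V_i$. We call $v$ a \emph{normalization} of the atlas. For $z=(x,\tau)\in\tO$ with $\tau\in V_i$ and $S\tau\in V_j$, define
\begin{equation}\label{Theta}
\begin{gathered}
\Theta_1(z)=v_i(z)\det\big(T(A_\tau)X_i(\tau)^{-1}\big),\qquad
\Theta_2(z)=v_i(z)^{-1}\det\big(X_i(\tau)T(B_\tau)\big),\\
\gamma(z)=g_{ij}(\tau)\,v_j(Sz)/v_i(z).
\end{gathered}
\end{equation}

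\begin{prop}\label{data}
The functions \eqref{Theta} do not depend on $i$ and $j$. The functions $\Theta_1$ and $\Theta_2$ have types $C$ and $-C$, and $\gamma(x,\tau)=\ee(x\cdot C\xi)\gamma_0(\tau)$ with a continuous $\gamma_0:\Omega\to\C\setminus\{0\}$. If
\begin{equation}\label{seq}
g(n)=\gamma(z_n),\qquad\phi_1(n)=\Theta_1(z_n),\qquad\phi_2(n)=\Theta_2(z_n),
\end{equation}
then $g\in AP(\Z)$ is invertible, $\phi_1\in\cT(\xi,C)$, $\phi_2\in\cT(\xi,-C)$, and \eqref{zeros} holds.
\end{prop}
\begin{proof}
Independence follows from \eqref{cocycle} and $v_j=t_{ji}v_i$. Replacing $x$ by $x+k$ multiplies $v(z)$ by $\ee(k\cdot Cx)$ and $v(Sz)$ by $\ee(k\cdot C(x+\xi))$. This gives the types and the form of $\gamma$. Finally, for $K\in\cC_1$ we have $\det(I+K)\neq0$ if and only if $I+K$ is invertible.
\end{proof}

\begin{lem}\label{mult}
Let $A'\in\cK$. Then the families $X_i(\tau)e^{T(A'_\tau)}$ form an atlas for $Ae^{A'}$ with the same normalization $v$. The corresponding sequence $g$ is that of $A$ multiplied by $e^{D_0(A')}$.
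\end{lem}
\begin{proof}
By \eqref{equiv} these families are liftings of $Ae^{A'}$, and $V_i$ and $t_{ji}$ are unchanged. For invertible operators with $X-X',\,Y-Y'\in\cC_1$, similarity invariance of the determinant gives
\[
\det\big(XY(X'Y')^{-1}\big)=\det(XX'^{-1})\det(YY'^{-1}).
\]
So $g_{ij}$ is multiplied by $\det(e^Ze^{-Z'})$, where $Z=T(A'_\tau)$ and $Z'=0\oplus T(A'_{S\tau})$. The logarithmic derivative of $s\mapsto\det(e^{sZ}e^{-sZ'})$ is the constant $\trace(Z-Z')=(A'_\tau)_{0,0}$.
\end{proof}

\section{The abstract and the general version of the limit theorem}
\label{sec:5}

We begin with a statement in which almost periodicity plays no role.

\begin{thm}[Abstract version of the limit theorem]\label{abstract}
Let $A$ and $B$ be bounded operators on $l^2(\Z)$, and let $(Z_n)_{n\in\Z}$ be a bounded sequence of invertible operators on $l^2(\Zp)$. Assume that all the operators
\[
K^{(n)}=T(\cU^nA)Z_n^{-1}-I,\qquad L^{(n)}=Z_n^{-1}-T(\cU^nB)
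\]
lie in one compact subset of $\cC_1$. Put $g_n=\det\big(Z_n(1\oplus Z_{n+1})^{-1}\big)$. Then, as $n-m\to\infty$,
\[
\frac{\det A_{m,n}}{g_m\cdots g_{n-1}}=\det\big(T(\cU^mA)Z_m^{-1}\big)\det\big(Z_nT(\cU^nB)\big)+o(1).
\]
\end{thm}
\begin{proof}
Since $Z_n-T(\cU^nA)\in\cC_1$, the numbers $g_n$ are well defined and nonzero. Let $h=n-m$. Telescoping gives
\[
g_m\cdots g_{n-1}=\det\big(Z_m(I_h\oplus Z_n)^{-1}\big).
\]
Write $Y=Z_m^{-1}$, $K=K^{(m)}$ and $L=L^{(m)}$ as $2\times2$ block operators on $\C^h\oplus l^2(\Zp)$. The first block row of $T(\cU^mA)$ has the form $(A_{m,n},R)$. Since $T(\cU^mA)Y=I+K$,
\[
\frac{\det A_{m,n}}{g_m\cdots g_{n-1}}
=\det\left[\begin{pmatrix}A_{m,n}&RZ_n^{-1}\\0&I\end{pmatrix}\begin{pmatrix}I&0\\0&Z_n\end{pmatrix}Y\right]
=\det\begin{pmatrix}I+K_{11}&K_{12}\\Z_nY_{21}&Z_nY_{22}\end{pmatrix}.
\]
The operator $F=Z_nY_{21}$ has finite rank, and its operator norm is bounded uniformly in $m$ and $n$. Subtract $F$ times the first block row from the second, which leaves the determinant unchanged. Using $Y_{22}=T(\cU^nB)+L_{22}$, we arrive at the operator
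\[
\begin{pmatrix}I+K_{11}&0\\-FK_{11}&Z_nT(\cU^nB)\end{pmatrix}
+\begin{pmatrix}0&K_{12}\\0&Z_nL_{22}-FK_{12}\end{pmatrix}.
\]
As $Z_nT(\cU^nB)=I-Z_nL^{(n)}$, the first summand stays within bounded $\cC_1$-distance of $I$. By compactness, the blocks $K_{12}$, $K_{21}$, $K_{22}$ and $L_{22}$ tend to zero in $\cC_1$ as $h\to\infty$, uniformly in $m$. Hence so does the second summand. The function $\det(I+\,\cdot\,)$ is bounded and uniformly continuous on bounded subsets of $\cC_1$. So our determinant equals
\[
\det(I+K_{11})\det\big(Z_nT(\cU^nB)\big)+o(1),
\]
and $\det(I+K_{11})=\det(I+K)+o(1)$.
\end{proof}

\begin{thm}[General version of the limit theorem]\label{general}
Let $A\in\cK$, and let $T(A)$ be Fredholm of index zero. For any normalized atlas, let the invertible sequence $g\in AP(\Z)$ and the theta sequences $\phi_1\in\cT(\xi,C)$, $\phi_2\in\cT(\xi,-C)$ be given by \eqref{seq}. Then \eqref{zeros} holds, and
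\[
\lim_{n-m\to\infty}\left(\frac{\det A_{m,n}}{g(m)\cdots g(n-1)}-\phi_1(m)\phi_2(n)\right)=0 .
\]
\end{thm}
\begin{proof}
Choose compact sets $V_i'\subseteq V_i$ which still cover $\Omega$, and indices $i(n)$ with $\tau_n\in V'_{i(n)}$. By Lemma \ref{atlas}, Theorem \ref{abstract} applies with $B=A^{-1}$ and $Z_n=X_{i(n)}(\tau_n)$. Each $|v_i|$ is a continuous function on $\Omega$ without zeros on $V_i'$. So the numbers $c_n=v_{i(n)}(z_n)$ are bounded and bounded away from zero. By \eqref{Theta}, $g(k)=g_kc_{k+1}/c_k$. It remains to multiply the formula of Theorem \ref{abstract} by $c_m/c_n$.
\end{proof}

If $\Xi$ has rank at most one, then $d\le1$ and $C=0$, so that $\phi_1$ and $\phi_2$ are almost periodic. For a block Laurent operator we may take $\Xi=\gr\{1/N\}$. All three sequences are then $N$-periodic, and we recover Widom's limit with $G=g(0)\cdots g(N-1)$.

\begin{thm}[Criterion for Szeg\H{o}--Widom asymptotics]\label{criterion}
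In the situation of Theorem \ref{general}, let $A$ be nondegenerate. Then $A$ has Szeg\H{o}--Widom asymptotics if and only if $C=0$ and $g(n)=Gu(n+1)/u(n)$ with a constant $G$ and an invertible $u\in AP(\Z)$.
\end{thm}
\begin{proof}
For sufficiency take $\psi_1=\phi_1/u$ and $\psi_2=u\phi_2$. Necessity is Proposition \ref{unique} with constant $g'$.
\end{proof}

\begin{cor}\label{exp}
Let $A=e^{A_1}\cdots e^{A_r}$ with $A_j\in\cK$, and let $a=D_0(A_1+\dots+A_r)$.
\begin{itemize}
\item[(a)] Formulas \eqref{main} and \eqref{zeros} hold with $g=e^a$ and $\phi_1,\phi_2\in AP(\Z)$.
\item[(b)] If $a-M(a)$ is a coboundary, then \eqref{SW} holds with $G=e^{M(a)}$.
\item[(c)] If $A$ is nondegenerate and has Szeg\H{o}--Widom asymptotics, then $a-M(a)$ is a coboundary.
\end{itemize}
\end{cor}
\begin{proof}
Start from the atlas $X=I$, $v=1$ of the identity operator, and apply Lemma \ref{mult} $r$ times. This gives (a), and (b) follows. Part (c) follows from Theorem \ref{criterion} and Lemma \ref{logs}.
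\end{proof}

Part (a) is a uniform counterpart in $\cK$ of the reduction to traces in \cite[Thm.~5.3]{EZ}, with the same operator determinants. If the $A_j$ lie in $\cR$ and $\beta$ is compatible, then $a=\sum a_\zeta e_\zeta$ satisfies
\begin{equation}\label{cob}
a(n)-M(a)=u(n+1)-u(n),\qquad u=\sum_{\zeta\ne0}\frac{a_\zeta}{\ee(\zeta)-1}\,e_\zeta ,
\end{equation}
and the series converges absolutely. Thus (b) contains \cite[Thms.~5.4 and 6.4]{EZ}.

\section{The diophantine version of the limit theorem}
\label{sec:6}

We first need the inverse closedness of the algebra \eqref{R}. Closely related results for symmetric weights on $\Z^d$ are due to Gr\"ochenig and Leinert \cite{GL}; see also \cite[Prop.~3.14]{Ja}. The proof below is an application of the method of Bochner and Phillips \cite{BP}, which Baskakov \cite{Ba} used for infinite matrices. It needs neither symmetry of the weights nor finite generation of $\Xi$.

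\begin{prop}\label{wiener}
Let $\alpha_1,\alpha_2\ge0$, and let $\beta$ be an admissible weight on $\Xi$ with the GRS-condition. If $A\in\cR$ is invertible on $l^2(\Z)$, then $A^{-1}\in\cR$.
\end{prop}
\begin{proof}
For $s=(k,\zeta)\in\Gamma=\Z\times\Xi$, put $w(s)=\alpha(k)\beta(\zeta)$ and $\pi(s)=(e_\zeta I)U_k$, so that $A=\sum c_s\pi(s)$. Let $\mathfrak A$ be the Banach algebra of functions $f:\Gamma\to\cL(l^2(\Z))$ with $\sum w(s)\|f(s)\|<\infty$, under ordinary convolution. For $\chi\in\T\times\Omega$, the dual group of $\Gamma$, let $\hat f(\chi)=\sum\chi(s)f(s)$.

Take $f(s)=c_s\pi(s)$. With $\Lambda_t=\operatorname{diag}(t^j)_{j\in\Z}$ we have
\begin{equation}\label{cov}
\hat f\big(\chi\cdot(t,\tau_n)\big)=\Lambda_t\big(\cU^n\hat f(\chi)\big)\Lambda_t^{-1},\qquad t\in\T,\ n\in\Z .
\end{equation}
So every $\hat f(\chi)$ is a norm limit of unitary conjugates of $A$, and is therefore invertible.

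Suppose that $f$ lies in a maximal left ideal $\mathfrak M$ of $\mathfrak A$. By Schur's lemma and the Gelfand--Mazur theorem, central elements of $\mathfrak A$ act on $\mathfrak A/\mathfrak M$ as scalars. In particular, the point mass at $s$ with value $I$ acts as a scalar $\chi(s)$. The function $\chi$ is multiplicative and $|\chi|\le w$, so the GRS-condition forces $|\chi|=1$. Then $f$ acts as the point mass at $0$ with value $\hat f(\chi)$, which is invertible. This is impossible, since $f$ annihilates the coset of the unit.

Hence $f$ has a left inverse $h\in\mathfrak A$, and $\hat h=\hat f^{-1}$ also satisfies \eqref{cov}. Comparing Fourier coefficients, we get
\[
\Lambda_t\big(\cU^nh(k,\zeta)\big)\Lambda_t^{-1}=t^k\ee(n\zeta)\,h(k,\zeta).
\]
Thus $h(s)\pi(s)^{-1}$ commutes with all $\Lambda_t$ and $U_n$, so it is a scalar. It follows that $A^{-1}=\sum h(s)\in\cR$.
\end{proof}

\begin{thm}[Diophantine version of the limit theorem]\label{dioph}
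Let $\alpha_1+\alpha_2=1$, and let $\beta$ be an admissible and compatible weight on $\Xi$ with the GRS-condition. Let $A\in\cR$, and let $T(A)$ be Fredholm of index zero. Then there are $G\ne0$, $\eta\in\R$, and theta sequences $\phi_1\in\cT(\xi,C)$, $\phi_2\in\cT(\xi,-C)$ satisfying \eqref{zeros} such that
\[
\lim_{n-m\to\infty}\left(\frac{\det A_{m,n}}{G^{n-m}\,\ee(\eta(n^2-m^2))}-\phi_1(m)\phi_2(n)\right)=0 .
\]
\end{thm}
\begin{proof}
By Example \ref{classes} and Propositions \ref{krein}(d) and \ref{wiener}, $A$ is invertible in $\cR$. Let $A_0$ be a finite partial sum of \eqref{R} which is so close to $A$ that $T(A_0)$ is Fredholm of index zero and $A=A_0e^{A_1}$ with $A_1\in\cR$.

The frequencies of $A_0$ generate a subgroup $\Xi_0$ of the form \eqref{fg}. Over $\Hom(\Xi_0,\T)$, take the atlas for $A_0$ provided by Lemma \ref{atlas}. The $X_i$ are trigonometric polynomials, so $X_i^{-1}$ is real analytic on $V_i$ in the operator norm. The differences $X_j-X_i$ and $X_i(\tau)-1\oplus X_j(S\tau)$ are trigonometric polynomials with finite rank coefficients. Hence $t_{ji}$ and $g_{ij}$ are real analytic. By Proposition \ref{bundle}(b) we may take $v$ real analytic, and then so is $\gamma_0$. Thus Lemma \ref{analytic} applies to the sequence $g^0(n)=\ee(n\,\xi\cdot C\xi)\gamma_0(\tau_n)$ associated with $A_0$.

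Pull this normalized atlas back to $\Hom(\Xi,\T)$. By Lemma \ref{mult}, Theorem \ref{general} holds for $A$ with $g=g^0e^a$, where $a=D_0(A_1)$. Lemma \ref{analytic} and \eqref{cob} give
\[
\prod_{k=m}^{n-1}g(k)=G^{n-m}\,\ee\big(\eta(n^2-m^2)\big)\frac{u(n)}{u(m)}
\]
with an invertible $u\in AP(\Z)$. Replace $\phi_1$ and $\phi_2$ by $\phi_1/u$ and $u\phi_2$.
\end{proof}

\section{Special cases and examples}
\label{sec:7}

\subsection{The almost Mathieu operators}

Here $\xi$ is an irrational number and $\lambda\in\R\setminus\{0\}$. Along with \eqref{AMO} we consider the dual operators
\[
(\tH_xu)_j=\lambda(u_{j+1}+u_{j-1})+2\cos2\pi(x+j\xi)\,u_j .
\]
We use the following known facts.
\begin{itemize}
\item[(i)] All $H_\theta$ and $\tH_x$ have the same spectrum $\Sigma$ and the same density of states $\nu$. Their Lyapunov exponents at $E\in\C$ are $L(E)=\int\log|E-t|\,d\nu(t)$ and $L(E)-\log|\lambda|$, respectively (Aubry duality and the Thouless formula, \cite{AS}).
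\item[(ii)] For $E\notin\Sigma$, both transfer matrix cocycles are uniformly hyperbolic \cite{Jo}. In particular, both exponents are positive. The solutions that are square summable at $+\infty$ and those that are square summable at $-\infty$ form two distinct lines.
\item[(iii)] For $E\in\Sigma$, one has $L(E)=\max(0,\log|\lambda|)$ \cite{BJ}.
\end{itemize}

Fix $E\in\C\setminus\Sigma$, and put $A_\theta=H_\theta-E$ and $\rho=|\lambda|e^{-L(E)}\in(0,1)$. Some ray from the origin misses $\Sigma-E$, so $A_\theta$ has a logarithm given by the holomorphic functional calculus. By Proposition \ref{krein}(c), it lies in $\cK$. With a prime denoting $d/d\theta$, let
\[
a(\theta)=(\log A_\theta)_{0,0},\qquad b(\theta)=(A_\theta'A_\theta^{-1})_{0,0}.
\]
The main diagonal of $\log A_\theta$ is the sequence $a(\theta+n\xi)$.

\begin{lem}\label{deriv}
There is a continuous periodic $\omega$ with $a'(\theta)-b(\theta)=\omega(\theta+\xi)-\omega(\theta)$.
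\end{lem}
\begin{proof}
Let $R=(z-A_\theta)^{-1}$ and $Y=A_\theta'R$. Integrating over a contour around $\Sigma-E$, we have
\[
a'(\theta)-b(\theta)=\frac1{2\pi i}\oint\log z\,\big(RA'_\theta R-A'_\theta R^2\big)_{0,0}\,dz
=\frac1{2\pi i}\oint\log z\,(RY-YR)_{0,0}\,dz .
\]
With $f_k(\theta)=R_{0,k}Y_{k,0}$, covariance gives
\[
(RY-YR)_{0,0}=\sum_{k\in\Z}\big(f_k(\theta)-f_k(\theta-k\xi)\big).
\]
The sums of this function along orbits of the rotation are bounded by $2\sum|k|\,\|f_k\|_\infty$. This quantity is bounded on the contour, because the resolvent of a band operator decays exponentially off the diagonal. Now apply the Gottschalk--Hedlund theorem.
\end{proof}

\begin{prop}\label{fourier}
The Fourier coefficients of $b$ satisfy $\hat b(-j)=-\hat b(j)$ and $\hat b(j)=O(\rho_1^{|j|})$ for every $\rho_1>\rho$. Moreover,
\[
|\hat b(q_k)|=2\pi\rho^{q_k}(1+o(1)),\qquad k\to\infty .
\]
\end{prop}
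\begin{proof}
Expand $(A_\theta^{-1})_{n,0}=\sum_jc_{n,j}\,\ee(j(\theta+n\xi))$, and write $c_j=c_{0,j}$. Since $(A'_\theta)_{0,0}=2\pi i\lambda(\ee(\theta)-\ee(-\theta))$,
\[
\hat b(j)=2\pi i\lambda\,(c_{j-1}-c_{j+1}).
\]
The reflection $n\mapsto-n$ carries $A_\theta$ to $A_{-\theta}$. So $c_{-j}=c_j$, and $\hat b$ is odd.

The $c_{n,j}$ are square summable over $\Z^2$, and $A_\theta A_\theta^{-1}\delta_0=\delta_0$ reads
\[
\ee(j\xi)c_{n+1,j}+\ee(-j\xi)c_{n-1,j}+\lambda(c_{n,j+1}+c_{n,j-1})-Ec_{n,j}=\delta_{n,0}\,\delta_{j,0}.
\]
Hence, for almost every $x$, the vector $y_j=\sum_nc_{n,j}\ee(-nx)$ lies in $l^2(\Z)$ and solves $(\tH_x-E)y=\delta_0$. Let $R_x(j,l)$ be the entries of $(\tH_x-E)^{-1}$. Using covariance, we conclude that $c_{j-l}=\int_0^1R_x(j,l)\,dx$.

Let $u^\pm$ be nonzero solutions of $\tH_xu=Eu$ that are square summable at $\pm\infty$, and let $s^\pm(x)=(u^\pm_0,u^\pm_{-1})^T$. Then
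\begin{equation}\label{green}
R_x(j,l)=R_x(l,j)=\frac{u^+_ju^-_l}{\lambda\det(s^+(x),s^-(x))},\qquad j\ge l .
\end{equation}
So the line $\C s^+(x)$ is spanned by the vectors $(R_x(0,l),R_x(-1,l))^T$ with $l=-1,-2$, and $\C s^-(x)$ by those with $l=0,1$. Both lines therefore depend smoothly on $(x,E)$. Complex line bundles over the circle are trivial, so we may take $s^\pm$ smooth and $1$-periodic in $x$. By covariance there is a smooth periodic function $\mu$ without zeros such that
\[
(u^+_j,u^+_{j-1})^T=\mu_j(x)\,s^+(x+j\xi),\qquad\mu_j(x)=\prod_{l=0}^{j-1}\mu(x+l\xi),\qquad j\ge1 .
\]
By (i) and (ii), $\int_0^1\log|\mu|\,dx=\log\rho$. Inserting \eqref{green} into $R_x(j-1,0)-R_x(j,-1)$, we obtain
\begin{equation}\label{key}
\hat b(j)=-2\pi i\int_0^1\mu_j(x)\,\frac{\det(s^+(x+j\xi),s^-(x))}{\det(s^+(x),s^-(x))}\,dx,\qquad j\ge1 .
\end{equation}
By unique ergodicity, $j^{-1}\log|\mu_j|\to\log\rho$ uniformly. This proves the upper bound.

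Next we show that $\mu$ has winding number zero. This number does not depend on the normalization of $s^+$, and it is locally constant in $E$. So we may assume $E\notin\R$. Then $u^+_{-1}\ne0$, and the normalization $u^+_{-1}=1$ gives
\[
\mu(x)=u^+_0=-\lambda\big\langle(T(\tH_x)-E)^{-1}\delta_0,\delta_0\big\rangle .
\]
This function takes no real values, so its winding number vanishes.

Thus $\mu=e^f$ with a smooth periodic $f$. For $q=q_k$ and $j\ne0$ we have
\[
\Big|\sum_{l=0}^{q-1}\ee(lj\xi)\Big|=\frac{|\sin\pi jq\xi|}{|\sin\pi j\xi|}\le|j| .
\]
Indeed, this is trivial for $|j|\ge q$, and otherwise it follows from $\|q\xi\|\le\|j\xi\|$. For fixed $j$ the sum tends to zero as $k\to\infty$. Since $\sum|j\hat f(j)|<\infty$, dominated convergence gives
\[
\mu_q(x)=e^{q\hat f(0)}(1+o(1))\qquad\text{uniformly in }x .
\]
(This is Herman's refinement of the Denjoy--Koksma inequality \cite{He}.) For $j=q_k$ the quotient in \eqref{key} tends to $1$ uniformly. Since $|e^{\hat f(0)}|=\rho$, the proof is complete.
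\end{proof}

\begin{thm}[Limit theorem for almost Mathieu operators]\label{mathieu}
Let $\xi$ be irrational, $\lambda\in\R\setminus\{0\}$, $\theta\in\R$, and $E\in\C\setminus\Sigma$. Then $H_\theta-E$ has Szeg\H{o}--Widom asymptotics if and only if the series \eqref{series} converges.
\end{thm}
\begin{proof}
We first check that $A=A_\theta$ is nondegenerate. The operators in \eqref{zeros} have index zero. If $T(\cU^mA)$ has a kernel, then the solution of $H_\theta u=Eu$ which is square summable at $+\infty$ vanishes at $m-1$. If $x\ne0$ lies in the kernel of $T(\cU^nA^{-1})$, then $y=(\cU^nA)^{-1}x$ satisfies $Py=0$ and $Q(\cU^nA)y=0$. In that case the solution which is square summable at $-\infty$ vanishes at $n$. A nonzero solution cannot vanish at two consecutive sites, so $A$ is nondegenerate.

By Corollary \ref{exp}, $A$ has Szeg\H{o}--Widom asymptotics if and only if the numbers $\hat a(j)/(\ee(j\xi)-1)$, $j\ne0$, are the Fourier coefficients of a continuous function. By Lemma \ref{deriv}, they differ from
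\[
h_j=\frac{\hat b(j)}{2\pi ij\,(\ee(j\xi)-1)}
\]
by the absolutely summable sequence $\hat\omega(j)/(2\pi ij)$. So we may consider $h_j$ instead.

Let $\sigma_k=\rho^{q_k}q_{k+1}/q_k$ be the terms of \eqref{series}. We have $1/(2q_{k+1})<|q_k\xi-p_k|<1/q_{k+1}$. Proposition \ref{fourier} therefore gives a constant $c$ such that
\begin{equation}\label{comp}
c^{-1}\sigma_k\le|h_{\pm q_k}|\le c\,\sigma_k\qquad\text{for large }k .
\end{equation}
We claim that
\begin{equation}\label{rest}
\sup_k\sigma_k<\infty\quad\Longrightarrow\quad\sum_{j\ne0,\ j\notin\{\pm q_k\}}|h_j|<\infty .
\end{equation}
Choose $\rho<\rho_1<\sqrt\rho$, and let $j\ge1$. If $\|j\xi\|\ge1/(2j)$, then $h_j=O(\rho_1^j)$. Otherwise, by Legendre's theorem, $j=lq_k$ and $\|j\xi\|=l|q_k\xi-p_k|$ for some $k$ and some $l\geq 1$. For fixed $k$, the terms with $l\ge2$ contribute at most a constant times
\[
\frac{q_{k+1}}{q_k}\,\rho_1^{2q_k}=\sigma_k\,(\rho_1^2/\rho)^{q_k}.
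\]
This is summable in $k$, which proves \eqref{rest}.

If $\sum\sigma_k<\infty$, then $\sum|h_j|<\infty$ by \eqref{comp} and \eqref{rest}, and we are done. Conversely, let the $h_j$ be the Fourier coefficients of a continuous function. Then $\sigma_k$ is bounded by \eqref{comp}. By \eqref{rest}, the terms with $j\in\{\pm q_k\}$ alone form the Fourier series of a continuous function. Since $q_{k+2}\ge2q_k$, this set of frequencies is a finite union of Hadamard lacunary sets. By Sidon's theorem \cite[Sect.~5.7]{Ru}, a continuous function with spectrum in such a set has an absolutely convergent Fourier series. Hence $\sum\sigma_k<\infty$.
\end{proof}

\begin{cor}
Let $\kappa(\xi)=\limsup_kq_k^{-1}\log q_{k+1}\in[0,\infty]$.
\begin{itemize}
\item[(a)] For $E\notin\Sigma$, Szeg\H{o}--Widom asymptotics hold if $L(E)-\log|\lambda|>\kappa(\xi)$, and they fail if $L(E)-\log|\lambda|<\kappa(\xi)$.
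\item[(b)] They hold for all $E\notin\Sigma$ if and only if $\kappa(\xi)\le\max(0,-\log|\lambda|)$.
\end{itemize}
\end{cor}
\begin{proof}
Part (a) is immediate from \eqref{series}. By (ii), $L(E)-\log|\lambda|>\max(0,-\log|\lambda|)$ off $\Sigma$. By (iii) and the upper semicontinuity of $L$, this bound is approached as $E$ tends to a point of $\Sigma$. So (b) follows from (a).
\end{proof}

\subsection{Two examples}

\begin{example}[Theta sequences cannot be avoided]\label{ex.theta}
The continuous function
\[
x\in\R^2\mapsto\big(|\sin\pi x_1|\,\ee(\lfloor x_1\rfloor x_2),\ |\cos\pi x_1|\,\ee(\lfloor x_1+\tfrac12\rfloor x_2)\big)^T
\]
has norm one and is of type $C_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Smoothing it by \eqref{smooth} and normalizing, we get a real analytic unit vector $F=(F_0,F_1)^T$ of type $C_0$. Let $\xi=(2\sqrt2,2\sqrt3)$. The matrix function
\[
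Y(x)=2\,\ee(-x_1\xi_2)\,F(x+\xi)F(x)^*
\]
is real analytic and $\Z^2$-periodic. Identify $l^2(\Z)$ with $l^2(\Z,\C^2)$ by grouping the sites $2k$ and $2k+1$, and define
\[
(Zu)_k=u_k-Y((k-1)\xi)\,u_{k-1},\qquad A=U_{-1}Z ,
\]
where $U_{-1}$ is the scalar shift. The band operator $A$ belongs to $\cR$ for $\Xi=\gr\{\sqrt2,\sqrt3,1/2\}$ and the polynomial weight of \cite[Prop.~7.6, Ex.~7.7]{EZ}, which is admissible and compatible and satisfies the GRS-condition.

In each block, choose an orthonormal basis whose first vector is a suitable unimodular multiple of $F(k\xi)$. Then $Z$ becomes the direct sum of $I-2U_1$ and $I$. So $T(Z)$ has index $-1$, and $T(A)$ has index zero. Thus Theorem \ref{dioph} applies to $A$.

Since $Z$ is lower triangular with unit diagonal, Cramer's rule shows that $(-1)^{n-m}\det A_{m,n}$ is the lower left entry of $(Z_{m,n+1})^{-1}$. Let $m=2k+i$ and $n=2l+j$ with $k<l$ and $i,j\in\{0,1\}$. Then this entry is the $(j,i)$ entry of $Y((l-1)\xi)\cdots Y(k\xi)$, and hence
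\[
\det A_{m,n}=\Big(\prod_{s=k}^{l-1}2\,\ee(-s\xi_1\xi_2)\Big)(-1)^{i+j}\,\overline{F_i(k\xi)}\,F_j(l\xi).
\]
This is \eqref{main} without an error term, with
\[
g(2s)=1,\qquad g(2s+1)=2\,\ee(-s\xi_1\xi_2),\qquad\phi_2(2l+j)=(-1)^jF_j(l\xi),\qquad\phi_1=\overline{\phi_2}.
\]
Here $0\ne\phi_2\in\cT(\xi/2,C_0)$ and $C_0\ne0$. By Proposition \ref{unique}, no formula \eqref{main} holds for $A$ with an invertible $g\in AP(\Z)$ and nonzero $\phi_1,\phi_2\in AP(\Z)$.
\end{example}

\begin{example}[The boundary factors can vanish identically]\label{ex.deg}
Let $\xi$ be irrational and not a Liouville number. Let $\chi\in C^\infty(\R/\Z)$ be real, supported in $(0,1/4)$, and equal to $1$ on some arc, and put $c(n)=\chi(n\xi)$. Choose $N$ such that $\|N\xi\|>1/4$ and any $N$ consecutive integers contain a $k$ with $c(k)=1$. Let
\[
A=\exp\Big(\frac\pi2\big(U_N(cI)-(cI)U_{-N}\big)\Big).
\]
This operator satisfies the hypotheses of \cite[Thm.~6.4]{EZ} with $\Xi=\gr\{\xi\}$ and a polynomial weight. If $c(k)=1$, then $c(k\pm N)=0$, so $A\delta_k=\delta_{k+N}$ and $A\delta_{k+N}=-\delta_k$. For every $n$ there is such a $k$ with $k<n\le k+N$. Hence all the operators $T(\cU^nA)$ and $T(\cU^nA^{-1})$ have a nontrivial kernel. By \eqref{zeros}, both boundary factors vanish identically.
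\end{example}

\begin{thebibliography}{99}

\bibitem{AJ} A. Avila, S. Jitomirskaya, \emph{Almost localization and almost reducibility}, J. Eur. Math. Soc. 12 (2010), 93--131.

\bibitem{AYZ} A. Avila, J. You, Q. Zhou, \emph{Sharp phase transitions for the almost Mathieu operator}, Duke Math. J. 166 (2017), 2697--2718.

\bibitem{AS} J. Avron, B. Simon, \emph{Almost periodic Schr\"odinger operators II. The integrated density of states}, Duke Math. J. 50 (1983), 369--391.

\bibitem{Ba} A. G. Baskakov, \emph{Asymptotic estimates for the entries of the matrices of inverse operators and harmonic analysis}, Siberian Math. J. 38 (1997), 10--22.

\bibitem{BHK} V. Bergelson, B. Host, B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. 160 (2005), 261--303.

\bibitem{BP} S. Bochner, R. S. Phillips, \emph{Absolutely convergent Fourier expansions for non-commutative normed rings}, Ann. of Math. 43 (1942), 409--418.

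\bibitem{BW} A. B\"ottcher, H. Widom, \emph{Szeg\"o via Jacobi}, Linear Algebra Appl. 419 (2006), 656--667.

\bibitem{BJ} J. Bourgain, S. Jitomirskaya, \emph{Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential}, J. Stat. Phys. 108 (2002), 1203--1218.

\bibitem{ERS} T. Ehrhardt, S. Roch, B. Silbermann, \emph{A strong Szeg\"o--Widom limit theorem for operators with almost periodic diagonal}, J. Funct. Anal. 260 (2011), 30--75.

\bibitem{EZ} T. Ehrhardt, Z. Zhou, \emph{Asymptotics of determinants for finite sections of operators with almost periodic diagonals}, arXiv:1811.09892.

\bibitem{GH} W. H. Gottschalk, G. A. Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc., Providence, 1955.

\bibitem{GL} K. Gr\"ochenig, M. Leinert, \emph{Inverse-closed Banach subalgebras of higher-dimensional noncommutative tori}, arXiv:1208.6229.

\bibitem{He} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

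\bibitem{Ja} D. Jaur\'e, \emph{Wiener's lemma for quasicrystals: hull-uniform decay of covariant kernels on Delone sets}, arXiv:2610.12770.

\bibitem{Jo} R. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986), 54--78.

\bibitem{KP} W. Kirsch, L. A. Pastur, \emph{On the analogues of Szeg\H{o}'s theorem for ergodic operators}, Sb. Math. 206 (2015), 93--119.

\bibitem{Qu} D. Quillen, \emph{Determinants of Cauchy--Riemann operators over a Riemann surface}, Funct. Anal. Appl. 19 (1985), 31--34.

\bibitem{RS} S. Roch, B. Silbermann, \emph{Szeg\"o limit theorems for operators with almost periodic diagonals}, Oper. Matrices 1 (2007), 1--29.

\bibitem{Ru} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, New York, 1962.

\bibitem{SeW} G. Segal, G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.

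\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., Providence, 2005.

\bibitem{Sz} G. Szeg\H{o}, \emph{On certain Hermitian forms associated with the Fourier series of a positive function}, Comm. S\'em. Math. Univ. Lund (1952), Tome Suppl\'ementaire, 228--238.

\bibitem{Wi} H. Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants II}, Adv. Math. 21 (1976), 1--29.

\end{thebibliography}

\end{document}
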